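# Recovering the stochastic scale of a semimartingale with an unknown Lévy driver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study high-frequency inference for the stochastic scale of a Lévy-driven semimartingale when the driver is unknown and need not resemble a stable process at small times. A single estimator recovers the scale, up to the unidentified multiplicative constant, for every driver that has a Brownian part or whose Lévy measure satisfies $\int_{|x|<1/2}\log^{-2}|x|\,\nu(dx)=\infty$. No weaker lower bound on the number of small jumps is sufficient. Under a monotonicity condition on the characteristic exponent, the rates of convergence are governed by an explicit effective sample size $N_n$, to which the estimator adapts. The path of the scale is recovered at rate $N_n^{-H/(2H+1)}$, where $H$ is its regularity. For $H=1/2$, its distribution and Laplace transform are recovered at rate $N_n^{-1/2}$. Both rates are minimax optimal. They yield root-$n$ estimation for the usual drivers of positive activity, with no activity index to estimate, and a long-span central limit theorem.

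## 1. Introduction

Many models for financial prices and other irregular time series take the form

$$dX_t=\alpha_t\,dt+\sigma_{t-}\,dZ_t+dY_t. \tag{1.1}$$

Here $Z$ is a Lévy process, which we call the driver, $\alpha$ is a drift and $Y$ collects residual jumps. The positive process $\sigma$ is the stochastic scale, and it may depend on $Z$ in any way. We ask what a high-frequency record of $X$ reveals about $\sigma$ when the law of $Z$ is unknown.

Todorov and Tauchen (2012) set the goal of learning the distribution of $\sigma$ under minimal assumptions on the rest of the model. Their realized Laplace transform achieves this when $Z$ is locally stable with index $\beta\in(1,2)$. Its limit theory restricts the departure of $Z$ from a stable process, and an error in $\beta$ is magnified by the logarithm of the sampling frequency. Later work remains in the stable setting. Todorov (2015) estimates the index, Yan, Chen and Li (2026) treat the spot scale, and Chen, Li, Xie and Yan (2026) prove uniform consistency for general functionals of it. To our knowledge, it has not been determined which drivers allow $\sigma$ to be recovered, or at what rate.

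We answer both questions. Since $(\sigma,Z)$ and $(\lambda\sigma,Z/\lambda)$ produce the same $X$, the target is $\sigma$ up to a constant factor. Our first result is that one estimator recovers every càdlàg scale, for every driver that has a Brownian part or whose Lévy measure $\nu$ satisfies

$$\int_{|x|<1/2}\frac{\nu(dx)}{\log^2|x|}=\infty. \tag{1.2}$$

The condition is sharp. If it fails for $\nu$, there is a driver with at least as many jumps above every size for which the scale cannot be recovered, even from the continuous path.

Our second result gives the rates. On a logarithmic axis, $\sigma$ shifts the sizes of the jumps. If about $10^j$ jumps are spread over an interval of length $\ell_j$ on that axis, they carry information of order $10^j/\ell_j^2$ about the shift. With $n$ observations only the levels with $10^j\lesssim n$ can be seen. The sum of these contributions is an effective sample size $N_n$, and we show that it determines the minimax rates for the path and for the distribution of $\sigma$.

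Several ingredients have precedents. Normalizing to cancel an unknown factor appears in Barndorff-Nielsen, Pakkanen and Schmiegel (2014), Bull (2014) and Todorov (2015). We difference adjacent increments and calibrate on a preliminary sample, as Todorov and Tauchen (2012) do. Bias correction of plugged-in local estimates is due to Jacod and Rosenbaum (2013), and its jackknife form to Li, Liu and Xiu (2019). The quasi-invariance of gamma-like processes under multiplication is known from Tsilevich, Vershik and Yor (2001) and Lifshits and Shmileva (2002), and Theorem 1(b) below is an instance of it. The new contributions are the sufficiency and sharpness of (1.2), the estimator that adapts to the driver, and the matching rates.

For a stable driver, a change of scale is the same as a change of time. In general the two problems differ. A continuous time change of a variance gamma process can be read off its path (Winkel, 2001), whereas its scale cannot.

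Section 2 gives the setting and assumptions. Section 3 defines the estimator and states the results. Section 4 concludes, and Section 5 contains the proofs.

## 2. Setting and assumptions

All processes are defined on a filtered probability space satisfying the usual conditions. Time runs over $[-2,T]$, where $T$ is a positive integer, and the period $[-2,0]$ is used only for calibration. The driver is a Lévy process relative to the filtration. It has Gaussian variance $c$, Lévy measure $\nu$ and exponent $\psi$, so that $\mathbb E e^{iu(Z_t-Z_s)}=e^{-(t-s)\psi(u)}$. The processes $\theta=\log\sigma$ and $Y$ are càdlàg and adapted, and $\alpha$ is progressively measurable and locally bounded.

We observe $X$ at the multiples of $1/(2n)$. With $t_i=i/n$, the difference of two adjacent increments of a process $V$ is

$$D_iV=V_{t_i}-2V_{t_i-1/(2n)}+V_{t_{i-1}}.$$

We measure the activity of the driver by its *profile*

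$$R(u)=cu^2+\int\varphi(ux)\,\nu(dx),\qquad \varphi(x)=\frac{x^2}{1+x^2}.$$

In the positive results $c>0$ or $\nu(\mathbb R)=\infty$, so $R$ increases from $0$ to $\infty$. Define

$$u_j=R^{-1}(10^j),\qquad \ell_j=\log\frac{u_{j+1}}{u_j},\qquad N_n=\sum_{j\ge0:\ 10^{j+3}\le n}\frac{10^j}{\ell_j^2}. \tag{2.1}$$

Since $R(u)/u^2$ is nonincreasing, $\ell_j\ge\frac12\log10$ and $N_n\le n$.

The following assumptions are needed for the rates, but not for consistency. In them $K$ is a constant that the statistician does not need to know.

**Assumption A.** For $0\le v\le u$,

$$|\psi(u)-\psi(v)|\le K\{1+\operatorname{Re}\psi(u)-\operatorname{Re}\psi(v)\}.$$

**Remark 1.** Assumption A holds for every symmetric driver whose exponent increases on $(0,\infty)$. This includes all symmetric self-decomposable processes and all subordinated Brownian motions. It also holds if $|\psi'(u)|$ is bounded by a multiple of $\operatorname{Re}\psi'(u)$ for large $u$, and it is preserved by adding a compound Poisson process. It therefore covers Brownian motion plus arbitrary jumps, the normal inverse Gaussian process, and the CGMY process (without drift, when of finite variation). It also covers Lévy densities equal to $A|x|^{-1-\beta}+O(|x|^{-1-\beta'})$ near zero, with $\beta\in(1,2)$ and *any* $\beta'<\beta$.

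**Assumption B.** For some $H\in(0,1/2]$ and all $s\le t\le s+1$,

$$\mathbb E(\sigma_t+1/\sigma_t)\le K,\qquad \mathbb E\sup_{s\le r\le t}|\theta_r-\theta_s|^2\le K(t-s)^{2H}.$$

The case $H=1/2$ covers Itô semimartingales, with or without jumps, and $H<1/2$ covers rough models.

**Assumption C.** Let $u^*=R^{-1}(n)$. For some $\kappa\in[0,1/2)$, all $i$ and all $s,t\in[t_{i-1},t_i]$,

$$\mathbb E\left|\frac{u^*(\alpha_t-\alpha_s)}{\sigma_{t_{i-1}}}\right|^2\le KN_n,\qquad n\,\mathbb E\left(1\wedge\frac{u^*|D_iY|}{\sigma_{t_{i-1}}}\right)\le KN_n^{\kappa}.$$

**Remark 2.** Assumption C is void when $\alpha=Y=0$. Suppose that $R(u)\asymp u^\beta$ and that $\sigma$ is bounded away from zero. The first bound then holds if $\beta\ge1$ and $\alpha$ is $1/2$-Hölder in $L^2$. The second holds if $\mathbb E|Y_t-Y_s|^r\le K|t-s|\,|\log|t-s||$ for small $|t-s|$ and some $r<\beta/2$. For fixed $T$, the usual localization allows Assumptions B and C to hold only locally.

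## 3. Limit theory for the stochastic scale

### 3.1. The estimator

The first calibration period gives a smoothed count of the increments larger than $e^{-y}$:

$$S(y)=\sum_{-2<t_i\le-1}\varphi(e^yD_iX).$$

Let $\hat y_j$ solve $S(\hat y_j)=2^j$, with $\hat y_j=\infty$ if there is no solution. We retain the levels $j\ge0$ for which $2^{j+1}\le n/100$ and $\hat y_{j+1}<\infty$. The *capped* version of the estimator also requires $\hat y_{j+1}\le\frac16\log n$. Put $\hat\ell_j=\hat y_{j+1}-\hat y_j$. Summing over the retained levels, define

$$\widehat N=\sum_j\frac{2^j}{\hat\ell_j^2},\qquad \chi(x)=\frac1{\widehat N}\sum_j\frac1{\hat\ell_j^2}\int_{\hat y_j}^{\hat y_{j+1}}\varphi(e^yx)\,dy. \tag{3.1}$$

If $\widehat N<2$, all estimates are set to zero. Otherwise let $N$ be the largest power of two not exceeding $\widehat N$. The second calibration period gives the reference value

$$\gamma=\sum_{-1<t_i\le0}\chi(D_iX).$$

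Fix $a\in(0,1)$. Divide $[0,T]$ into $J$ consecutive blocks of $k=2\lceil nN^{-a}/2\rceil$ indices each, leaving a remainder shorter than $h=k/n$. For a block or half-block $B$ with $|B|$ indices, put

$$\Psi_B(z)=\frac n{|B|}\sum_{i\in B}\chi(e^{-z}D_iX),\qquad \hat\theta_B=\sup\{z\in[-\log N,\log N]:\Psi_B(z)\ge\gamma\}, \tag{3.2}$$

with $\sup\emptyset=-\log N$. Thus $e^{\hat\theta_B}$ is the factor by which the increments in $B$ must be deflated to reproduce the reference value. The path estimator $\hat\theta_t$ equals $\hat\theta_B$ on each block and zero on the remainder.

Write $\bar\theta=T^{-1}\int_0^T\theta_t\,dt$. The distribution of the normalized scale is described by

$$F(g)=\frac1T\int_0^Tg(\theta_t-\bar\theta)\,dt.$$

Let $\mathcal G$ be the set of $C^3$ functions whose first three derivatives are bounded by one. With $B'$ and $B''$ the two halves of $B$, define

$$\mathcal J(f)=\frac1J\sum_B\Big\{2f(\hat\theta_B)-\tfrac12f(\hat\theta_{B'})-\tfrac12f(\hat\theta_{B''})\Big\},\qquad \widehat F(g)=\mathcal J\big(g(\cdot-\hat\mu)\big), \tag{3.3}$$

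where $\hat\mu$ is $\mathcal J$ applied to the identity function.

For $g(x)=\exp(-ue^{px})$, $F(g)$ is the empirical Laplace transform of $(\sigma_t/e^{\bar\theta})^p$. For fixed $p>0$, these functions lie in a fixed multiple of $\mathcal G$ for all $u\ge0$.

### 3.2. Fixed-span asymptotics: when the scale can be recovered

We say that estimators $\hat\theta$ *recover the scale* on $[0,1]$ if

$$\inf_{z\in\mathbb R}\int_0^1 1\wedge|\hat\theta_t-\theta_t-z|\,dt\xrightarrow{\ \mathbb P\ }0.$$

**Theorem 1.** *Let $T=1$.*

*(a) Let $Z$ be any Lévy process with $c>0$ or satisfying (1.2). Let $\theta$ be any càdlàg adapted process, and let $Y$ be piecewise constant with finitely many jumps. Then the capped estimator with $a=1/2$ recovers the scale.*

*(b) Suppose that $Z$ is symmetric, that $c=0$ and that (1.2) fails. Suppose also that the image of $\nu$ under $x\mapsto\log(1/|x|)$ has, for large $y$, a $C^1$ density $p$ with $y|p'(y)|=O(p(y))$. Then no estimators recover all smooth nonrandom scales. This is so even if $\alpha=Y=0$, the law of $Z$ is known and the whole path of $X$ is observed.*

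*(c) For every Lévy measure $\nu$ that violates (1.2), there is a driver as in (b) whose Lévy measure satisfies $\tilde\nu(|x|\ge r)\ge\nu(|x|\ge r)$ for all $r>0$.*

Part (a) requires no symmetry, scaling, moments or Lévy density. It applies in particular to every driver with a positive Blumenthal–Getoor index. By part (c), (1.2) is the weakest lower bound on the number of small jumps that guarantees recovery. For example, consider a symmetric pure-jump driver with Lévy density $|x|^{-1}\log^b(1/|x|)$ near zero. Its scale can be recovered if and only if $b\ge1$.

### 3.3. Fixed-span asymptotics: optimal rates

From now on we use the uncapped estimator. The next bounds hold for every $T$.

**Theorem 2.** *Suppose Assumptions A, B and C hold. For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon,K,H$ and $\kappa$, such that each of the following holds with probability at least $1-\varepsilon$ whenever $N_n\ge C$.*

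*(a) With $a=1/(2H+1)$ and $\check\theta_t=\hat\theta_t-T^{-1}\int_0^T\hat\theta_s\,ds$,*

$$\frac1T\int_0^T|\check\theta_t-(\theta_t-\bar\theta)|\,dt\le C\,N_n^{-H/(2H+1)}.$$

*(b) With $H=1/2$ and $a=3/5$,*

$$\sup_{g\in\mathcal G}|\widehat F(g)-F(g)|\le C\,N_n^{-1/2}.$$

Call a profile *regular* if $\liminf_j\ell_j>\frac12\log10$ and the ratios $\ell_{j+1}/\ell_j$ are bounded away from zero and infinity. This includes every regularly varying profile of index in $(0,2)$, and every profile with $R(u)\sim(\log u)^\lambda$. We write $\tilde R\asymp R$ if the ratio of two profiles is bounded above and below for large $u$.

**Theorem 3.** *Let $R$ be a regular profile with $N_n\to\infty$, and let $T=1$ and $K\ge3$.*

*(a) Every driver with $\tilde R\asymp R$ has effective sample size $\tilde N_n\ge N_n/C$ for large $n$.*

*(b) There is a symmetric driver that satisfies Assumption A, has $\tilde R\asymp R$, and has the following property. Let $\alpha=Y=0$, and let $g\in\mathcal G$ have $g''(0)\ne0$. There is $\eta>0$ such that, for all large $n$ and all estimators $\check\theta$ and $\widehat F$,*

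$$\sup_\theta\mathbb P\Big(\int_0^1|\check\theta_t-(\theta_t-\bar\theta)|\,dt\ge\eta N_n^{-H/(2H+1)}\Big)\ge\eta,$$

$$\sup_\theta\mathbb P\Big(|\widehat F-F(g)|\ge\eta N_n^{-1/2}\Big)\ge\eta.$$

*The suprema are over nonrandom $\theta$ satisfying Assumption B, and the estimators may use the law of the driver.*

The rates of Theorem 2 are therefore minimax over the drivers that satisfy Assumption A and have profile comparable to $R$. In this minimax sense, neither ignorance of the driver nor its dependence with $\sigma$ affects the rate. The main cases are the following.

| Profile | Order of $N_n$ | Rate for the distribution |
|---|---|---|
| $\ell_j$ bounded: Brownian motion with jumps, stable, tempered stable, normal inverse Gaussian | $n$ | $n^{-1/2}$ |
| $R(u)\sim(\log u)^\lambda$, $\lambda>2$ | $n^{1-2/\lambda}$ | $n^{-(1/2-1/\lambda)}$ |
| $R(u)\sim(\log u)^2$ | $\log n$ | $(\log n)^{-1/2}$ |
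| $R(u)\sim(\log u)^\lambda$, $\lambda<2$ (variance gamma has $\lambda=1$) | $1$ | none |

### 3.4. Long-span asymptotics

Because Theorem 2 is uniform in $T$, it gives a limit theorem for the stationary law of the scale.

**Theorem 4.** *Suppose Assumptions A, B and C hold with $H=1/2$. Let $\theta$ be stationary with mean $\mu$, and suppose that the square root of its strong mixing coefficient is integrable. Take $a=3/5$, and let $T\to\infty$ with $T/N_n\to0$. Then, for $g\in\mathcal G$,*

$$\sqrt T\,\big\{\widehat F(g)-\mathbb Eg(\theta_0-\mu)\big\}\xrightarrow{\ \mathcal L\ }\mathcal N\Big(0,\ 2\int_0^\infty\operatorname{Cov}\big(g^\circ(\theta_0),g^\circ(\theta_t)\big)\,dt\Big),$$

*where $g^\circ(x)=g(x-\mu)-x\,\mathbb Eg'(\theta_0-\mu)$.*

This is the limit that would be obtained by observing $\sigma$ itself. For the drivers in the first row of the table, the design condition is $T/n\to0$. Theorem 4(b) of Todorov and Tauchen (2012), which treats an estimated index, has the same design condition. It also requires a locally stable driver with $\beta>4/3$ and $\beta'<\beta/2$, and it carries an extra error from estimating $\beta$. None of these is present here. In exchange, we need a positive scale and estimate its law only up to a constant factor.

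## 4. Conclusion

Local stability is not needed to recover a stochastic scale. What matters is how many jumps of the driver fall in a given range of logarithmic sizes. This leads to the test (1.2) and to the effective sample size (2.1), and the estimator (3.2) attains the resulting optimal rates without knowledge of the driver.

Our lower bounds concern the least favorable driver with a given profile. A particular driver with finer structure may allow faster rates. We have not derived a fixed-span limit law or the optimal constants.

## 5. Proofs

Throughout, $C$ denotes a constant that may change from line to line and does not depend on $n$ or $T$. We write $\mathbb E_{i-1}$ for expectation given $\mathcal F_{t_{i-1}}$, computed from regular conditional laws, and $\operatorname{av}$ for an average over the indices $i$ under consideration.

### 5.1. Preliminary results

We work under the assumptions of Theorem 2. The changes needed for Theorem 1(a) are given in Section 5.2.

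Choose $K_0\ge1$ such that $\Omega_0=\{\sup_{[-2,0]}|\theta|\le K_0\}$ has probability at least $1-\varepsilon/2$. Constants may depend on $K,H,\kappa$ and $K_0$. "With high probability" means on $\Omega_0$, apart from a set whose probability tends to zero as $N_n\to\infty$.

Put $y_j=\log u_j$, $\Phi(y)=R(e^y)$ and $G(y)=n\,\mathbb E\varphi(e^yD_iZ)$. The function $y\mapsto\varphi(e^yx)$ is logistic. It satisfies

$$0\le f'\le2f,\qquad |f''|+|f'''|\le6f',\qquad f'(y+z)\le e^{2|z|}f'(y), \tag{5.1}$$

and so do $\Phi$, $G$, $S$ and $y\mapsto\chi(e^yx)$. In particular $\hat\ell_j\ge\frac12\log2$, and hence $\widehat N\le n$.

Since $\varphi(x)=\int_0^\infty e^{-v}(1-\cos vx)\,dv$,

$$\Phi(y)=\int_0^\infty e^{-v}\operatorname{Re}\psi(ve^y)\,dv,\qquad G(y)=n\int_0^\infty e^{-v}\big(1-e^{-\operatorname{Re}\psi(ve^y)/n}\big)\,dv. \tag{5.2}$$

The bound $\operatorname{Re}\psi(vu)\le(2+v^2/2)R(u)$ then gives

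$$\Phi-7\Phi^2/n\le G\le\Phi. \tag{5.3}$$

Define

$$\delta_i=\mathbb E_{i-1}\Big(1\wedge\sup_{t_{i-1}\le r\le t_i}|\theta_r-\theta_{t_{i-1}}|\Big),$$

$$e_i=\frac{nu^*|D_i\int\alpha|}{\sigma_{t_{i-1}}},\qquad e_i'=n\Big(1\wedge\frac{u^*|D_iY|}{\sigma_{t_{i-1}}}\Big).$$

Assumptions B and C give

$$\mathbb E\delta_i^2\le Kn^{-2H},\qquad \mathbb Ee_i^2\le KN_n,\qquad \mathbb Ee_i'\le KN_n^\kappa. \tag{5.4}$$

A *truncation* $\vartheta$ is the process $\theta$ clipped to an interval of length at most $2K_0$, whose endpoints are known at the start of the period considered. We write $\tilde D_i=D_i(\int e^{\vartheta_-}dZ)$.

**Lemma 1.** *Let $\vartheta$ be a truncation and put $\vartheta_*=\vartheta_{t_{i-1}}$. For all $y$,*

$$\big|n\,\mathbb E_{i-1}\varphi(e^y\tilde D_i)-G(y+\vartheta_*)\big|\le C\{1+\delta_i\Phi'(y+\vartheta_*)\}. \tag{5.5}$$

*Without Assumption A, (5.5) still holds for $e^y\le Cn^{1/6}$ if $\vartheta$ is bounded. In that case a bounded drift may be included in $\tilde D_i$, and $C$ may depend on $Z$.*

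*Proof.* Let $\epsilon_r$ equal $-1$ on the first half of $[t_{i-1},t_i]$ and $+1$ on the second. Put

$$D(r)=\int_{t_{i-1}}^r\epsilon_te^{\vartheta_{t-}}\,dZ_t,\qquad q_r=\psi(\epsilon_rue^{\vartheta_r}),\qquad q_r^0=\psi(\epsilon_rue^{\vartheta_*}).$$

By Itô's formula, $e^{\mathrm iuD(r)}+\int_{t_{i-1}}^re^{\mathrm iuD(t)}q_t\,dt$ is a martingale given $\mathcal F_{t_{i-1}}$. Apply the product rule to $e^{\mathrm iuD(r)}\exp(-\int_r^{t_i}q_t^0\,dt)$ and use $\operatorname{Re}q^0\ge0$. This gives

$$\big|\mathbb E_{i-1}e^{\mathrm iu\tilde D_i}-e^{-\operatorname{Re}\psi(ue^{\vartheta_*})/n}\big|\le\mathbb E_{i-1}\int_{t_{i-1}}^{t_i}|q_r-q_r^0|\,dr.$$

Take $u=ve^y$ and integrate against $e^{-v}dv$. By Assumption A and (5.2),

$$\int_0^\infty e^{-v}|q_r-q_r^0|\,dv\le K\{1+|\Phi(y+\vartheta_r)-\Phi(y+\vartheta_*)|\}.$$

Together with (5.1), this proves (5.5).

For the second claim, add the drift term $-\mathrm iu\epsilon_r\alpha_r$ to $q_r$. Every exponent satisfies $|\psi(u)|\le C(1+u^2)$, so $|q_r|\le Q:=C(1+v^2)n^{1/3}$. The martingale property gives $\mathbb E_{i-1}|1-e^{\mathrm iuD(r)}|^2\le2Q/n$. Using it once more,

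$$\Big|\mathbb E_{i-1}(1-e^{\mathrm iu\tilde D_i})-\mathbb E_{i-1}\int_{t_{i-1}}^{t_i}q_r\,dr\Big|\le2(Q/n)^{3/2}.$$

Take real parts and integrate in $v$ to obtain

$$n\,\mathbb E_{i-1}\varphi(e^y\tilde D_i)=n\,\mathbb E_{i-1}\int_{t_{i-1}}^{t_i}\Phi(y+\vartheta_r)\,dr+O(1).$$

In this range $\Phi-G=O(1)$ by (5.3), and (5.5) follows. ∎

**Lemma 2.** *Let $M=N_n^{2/3}$. With high probability, for all retained $j$,*

$$\begin{gathered}\widehat N\ge N_n/C,\qquad e^{\hat y_{j+1}}\le Cu^*,\qquad \Phi(\hat y_{j+1})\le C(2^j\vee M),\\ G(\hat y_{j+1})-G(\hat y_j)\ge2^j/C\quad\text{if }2^j\ge CM.\end{gathered} \tag{5.6}$$

*Proof.* Let $\vartheta$ be $\theta$ clipped to $[-K_0,K_0]$. Put $\bar G(y)=\operatorname{av}G(y+\vartheta_{t_{i-1}})$, averaged over the first calibration period. Then

$$G(y-K_0)\le\bar G(y)\le G(y+K_0),\qquad \bar G'\le CG'.$$

Define $y^*$ by $\Phi(y^*)=n/14$. By (5.3), $G\ge\Phi/2$ on $(-\infty,y^*]$. By (5.1), the functions $\Phi$, $G$ and $\bar G$ are within constant factors of one another on $(-\infty,y^*+K_0]$.

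On $\Omega_0$ and in this range, Lemma 1 splits $S(y)-\bar G(y)$ into three terms:

- a martingale with variance at most $C(1+\Phi(y))$;
- a bias bounded by $C(1+\Phi(y)\operatorname{av}\delta_i)$;
- the effect of $\alpha$ and $Y$, bounded by $C\operatorname{av}(e_i+e_i')$.

The last two bounds hold for all $y$ at once. By (5.4), $\operatorname{av}\delta_i=o_p(1)$ and $\operatorname{av}(e_i+e_i')=o_p(M)$.

Fix a small $\eta>0$. Apply Chebyshev's inequality to the martingale at $y^*+K_0$ and at the points where $G=(1+\eta)^lM$, $l\ge0$. The probability that it exceeds $\eta G$ in absolute value at any of these points is $O(1/M)$. Between consecutive points, $\bar G$ changes by a factor of at most $1+C\eta$, and $S$ is monotone. Hence, with high probability,

$$0.9\,\bar G(y)\le S(y)\le1.1\,\bar G(y)\qquad\text{whenever }y\le y^*+K_0\text{ and }G(y)\ge M. \tag{5.7}$$

In particular $S(y^*+K_0)\ge0.9\,n/28>n/100$. So every $\hat y_j$ with $2^j\le n/100$ is at most $y^*+K_0$. If $2^j\ge CM$, then (5.7) applies at $\hat y_j$ and gives $2^j/1.1\le\bar G(\hat y_j)\le2^j/0.9$. This proves all of (5.6) except the bound on $\widehat N$.

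For that bound, take $j$ with $CM\le10^j\le n/1000$. By (5.7),

$$S(y_j-K_0)\le1.1\cdot10^j,\qquad S(y_{j+1}+K_0)\ge4.5\cdot10^j.$$

Choose $l$ with $1.1\cdot10^j\le2^l<2.2\cdot10^j$. Level $l$ is retained, and $\hat\ell_l\le\ell_j+2K_0\le C\ell_j$. Different values of $j$ give different values of $l$. Therefore $\widehat N\ge(N_n-CM)/C$. ∎

Let

$$m(z)=\frac1{\widehat N}\sum_j\frac1{\hat\ell_j^2}\int_{\hat y_j}^{\hat y_{j+1}}G(y+z)\,dy.$$

This function also satisfies (5.1).

**Lemma 3.** *On the $\mathcal F_{-1}$-measurable event (5.6), and for $N_n$ large, $1/C\le m'(0)\le C$. Let $t_{i-1}\ge-1$, let $\vartheta$ be a truncation, and let $z$ be $\mathcal F_{t_{i-1}}$-measurable with $|\vartheta_{t_{i-1}}-z|\le C$. Then*

$$\big|n\,\mathbb E_{i-1}\chi(e^{-z}\tilde D_i)-m(\vartheta_{t_{i-1}}-z)\big|\le C(\delta_i+N^{-1}\log N), \tag{5.8}$$

$$n\,\mathbb E_{i-1}\chi(e^{-z}\tilde D_i)^q\le CN^{1-q},\qquad q=2,4. \tag{5.9}$$

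*If $\vartheta=\theta$ on $[t_{i-1},t_i]$, then also*

$$n\big|\chi(e^{-z}D_iX)-\chi(e^{-z}\tilde D_i)\big|\le CN^{-1}(e_i+e_i'\log N). \tag{5.10}$$

*Finally, with high probability, $m(\tau)=\gamma$ for an $\mathcal F_0$-measurable $\tau$ with $|\tau|\le K_0+1$.*

*Proof.* Put $w_j=1/\hat\ell_j$. Since $w_j\le3\wedge(\widehat N2^{-j})^{1/2}$ and $M\le C\widehat N^{2/3}$,

$$\sum_jw_j\le C\log N,\qquad \sum_jw_j^2(2^j\vee M)\le CN.$$

The bounds on $m'(0)$ now follow from (5.6). Integrating (5.5) over each level gives (5.8).

Write $\chi=\widehat N^{-1}\sum_jw_j\chi_j$, where $\chi_j(x)\in[0,1]$ is the average of $\varphi(e^yx)$ over level $j$. Put $W_l=\sum_{j\ge l}w_j$. Then

$$\Big(\sum_jw_j\chi_j\Big)^q\le q\sum_l\chi_lW_l^q.$$

By (5.5) and (5.6), $n\,\mathbb E_{i-1}\chi_l(e^{-z}\tilde D_i)\le C(2^l\vee M)$. Since $2^{l/q}W_l=\sum_{j\ge l}2^{-(j-l)/q}\,2^{j/q}w_j$, Young's inequality gives

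$$\sum_l2^lW_l^q\le C\sum_l2^lw_l^q\le CN.$$

The levels with $2^l\le M$ add at most $CM\log^{q+1}N\le CN$. This proves (5.9).

For (5.10), use $|\chi_j(x)-\chi_j(x')|\le1\wedge e^{\hat y_{j+1}}|x-x'|$. The $\hat y_j$ are spaced by at least $\frac12\log2$, so $\sum_jw_je^{\hat y_{j+1}}\le Cu^*$. This handles the drift, and $\sum_jw_j\le C\log N$ handles $Y$.

Finally, apply (5.8)–(5.10) with $z=0$ on the second calibration period. With (5.4) they give $\gamma=\operatorname{av}m(\theta_{t_{i-1}})+o_p(1)$ on $\Omega_0$. Since $m'\ge1/C$ on $[-K_0-1,K_0+1]$, the last claim follows. ∎

We now analyze one block. Fix a power of two $N$ with $N_n/C\le N\le n$. Let $\Omega_N\in\mathcal F_0$ be the event that (5.6) holds, that $\tau$ exists with $|\tau|\le K_0+1$, and that $N\le\widehat N<2N$. On $\Omega_N$ the blocks are nonrandom and $h\asymp N^{-a}$. Expectations below are restricted to $\Omega_N$.

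Let the block $B$ start at time $s$, and let $\vartheta$ be $\theta$ clipped to $[\theta_s-1,\theta_s+1]$. Put

$$z_0=\theta_s-\tau,\qquad \omega=\sup_{s\le r\le s+h}|\theta_r-\theta_s|,\qquad b=\operatorname{av}_B\big\{\delta_i+N^{-1}(e_i+(1+e_i')\log N)\big\}.$$

For $U\in\{B,B',B''\}$ and $|x|\le1$, define

$$d_U=\operatorname{av}_U(\theta_{t_{i-1}}-\theta_s),\qquad \xi_U(x)=n\operatorname{av}_U\big\{\chi(e^{-z_0-x}\tilde D_i)-\mathbb E_{i-1}\chi(e^{-z_0-x}\tilde D_i)\big\}.$$

Let $\xi^*$ be the maximum of $|\xi_U|+|\xi_U'|+|\xi_U''|$ over these $U$ and $x$. Call the block *good* if $\xi^*+\omega+b\le\eta_0$ and $|\theta_s|\le\log N-K_0-2$, where $\eta_0$ is a sufficiently small constant. Otherwise call it *bad*.

**Lemma 4.** *We have $\mathbb E(\xi^{*4}\mid\mathcal F_s)\le C(Nh)^{-2}$. On a good block, $x=\hat\theta_U-z_0$ satisfies*

$$|x|\le C(\xi^*+\omega+b), \tag{5.11}$$

$$x=d_U+\frac{\xi_U(0)}{m_1}+\frac{m_2\,\xi_U(0)^2}{2m_1^3}+\frac{\xi_U(0)\xi_U'(0)}{m_1^2}+O(\rho), \tag{5.12}$$

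*where $m_1=m'(\tau)$, $m_2=m''(\tau)$ and $\rho=\xi^{*3}+\xi^*\omega+\omega^2+b$. Moreover $\mathbb Eb\le CN^{-H}$, and*

$$\mathbb P(\mathrm{bad})+\frac{\mathbb E(|\theta_s|+\omega)1_{\mathrm{bad}}}{\log N}\le Cp_N,\qquad p_N=h^{2H}+(Nh)^{-2}+N^{\kappa-1}\log N. \tag{5.13}$$

*Proof.* By (5.1), the first three $x$-derivatives of $\chi(e^{-z_0-x}\tilde D_i)$ are bounded by a multiple of this quantity itself. Rosenthal's inequality and (5.9) therefore bound the conditional fourth moments of $\xi_U$ and of its first three derivatives by $C(Nh)^{-2}$ at each $x$. The bound for $\xi^*$ follows from $\sup|f|\le|f(0)|+\int_{-1}^1|f'|$.

On a good block, $\vartheta=\theta$. By (5.8), (5.10) and a Taylor expansion, uniformly in $|x|\le1$,

$$\Psi_U(z_0+x)-\gamma=m(\tau-x)-m(\tau)+m'(\tau-x)d_U+\xi_U(x)+O(\omega^2+b).$$

The left side decreases in $x$, and $m'\ge1/C$ on $[\tau-1,\tau+1]$. So there is a root in $(-1,1)$, it equals $\hat\theta_U-z_0$, and it satisfies (5.11). Expanding once more at the root gives

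$$m_1x=m_1d_U+\xi_U(0)+\tfrac12m_2x^2+\xi_U'(0)x+O(\rho).$$

Hence $x=\xi_U(0)/m_1+O(\xi^{*2}+\omega+b)$. Substituting this into the right side gives (5.12).

The bound on $\mathbb Eb$ follows from (5.4). For $\mathbb P(\mathrm{bad})$, apply Markov's inequality with the fourth moment of $\xi^*$, the second moments of $\omega$, $\delta_i$ and $e_i$, and the first moments of $e_i'$ and $e^{|\theta_s|}$. To complete (5.13), use $\omega\le1+\omega^2$ and $\mathbb E|\theta_s|1_{\{|\theta_s|>\log N\}}\le CN^{-1}\log N$. ∎

### 5.2. Proof of Theorem 1

*Part (a).* We first show that $\sum_j10^j/\ell_j^2=\infty$. Since $\ell_j\le y_{j+1}-y_0$,

$$\sum_j\frac{10^j}{\ell_j^2}\ge\frac1{100}\int_{y_1}^\infty\frac{\Phi'(y)}{(y-y_0)^2}\,dy.$$

The integral is infinite if $c>0$. It is also infinite under (1.2), because $\Phi'(y)\ge C^{-1}\nu\{x:|y+\log|x||\le1\}$.

By localization we may assume that $|\theta|$ and $|\alpha|$ are bounded by $K_0$. We repeat Section 5.1 with the following changes.

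1. Include the drift in $\tilde D_i$ and use the second part of Lemma 1. The cap makes this legitimate.
2. In Lemma 2, use the range $y\le\frac16\log n$. On it $\Phi\le Cn^{1/3}$, so $G\ge\Phi/2$. On the event (5.7), the restriction $2^{j+1}\le n/100$ is then inactive for large $n$.
3. Replace $N_n$ by the sum of $10^j/\ell_j^2$ over those $j$ with $y_{j+1}+K_0\le\frac16\log n$. This sum tends to infinity. The level $l$ assigned to such a $j$ in the proof of Lemma 2 is retained.
4. Drop $e_i$, $e_i'$ and the bound involving $u^*$. The jumps of $Y$ affect only $O_p(1)$ indices. They change $S$ by $O_p(1)$ and $\gamma$ by $o_p(1)$, and they affect $O_p(1)$ blocks, which we discard.
5. Because $\theta$ is càdlàg, dominated convergence gives $\mathbb E\operatorname{av}\delta_i\to0$ over each unit period. This replaces (5.4).

With these changes the proofs of (5.6), (5.8), (5.9), (5.11) and the moment bound for $\xi^*$ apply, and $\tau$ exists with probability tending to one.

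Now $N\to\infty$ in probability, so $h\to0$ and $Nh\to\infty$. For each $\eta>0$, the fraction of blocks with $\xi^*+\omega+b>\eta$ tends to zero in probability. For $\xi^*$ this follows from the moment bound, for $\omega$ from the càdlàg property, and for $b$ from item 5. By (5.11), $\int_0^11\wedge|\hat\theta_t+\tau-\theta_t|\,dt\to0$ in probability.

*Part (b).* Write $d_H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Two Poisson processes with intensity measures $\Lambda$ and $\Lambda'$ have Hellinger affinity $\exp\{-\frac12d_H^2(\Lambda,\Lambda')\}$ (Liese, 1975).

Since (1.2) fails, $Z$ has finite variation. By symmetry it has no drift, so $X-X_{-2}$ is the sum of its jumps. For bounded nonrandom $\theta$, these jumps form a Poisson process with symmetric signs. For large $y$, the intensity of their times and logarithmic sizes is $p(y+\theta_t)\,dy\,dt$, and the remaining intensity has finite mass. For $y'$ and $y''$ large enough,

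$$\int_{y'}^\infty\big(\sqrt{p(y+\theta_t)}-\sqrt{p(y)}\big)^2\,dy\le\frac{\theta_t^2}4\int_{y''}^\infty\frac{p'(y)^2}{p(y)}\,dy\le C\int_{y''}^\infty\frac{p(y)}{y^2}\,dy<\infty.$$

So the laws of $X$ under $\theta=0$ and under a smooth $\theta$ that is nonconstant on $[0,1]$ are not singular. Estimators recovering both scales would converge almost surely along a subsequence, under the two laws, to different limits modulo constants. That would make the laws singular, a contradiction.

*Part (c).* Let $\Lambda$ be the image of $\nu$ under $x\mapsto\log(1/|x|)$. Let $\pi(z)=3z^2/(1+z)^4$, a probability density on $(0,\infty)$. It satisfies

$$|z\pi'(z)|\le2\pi(z),\qquad \int_0^1\pi(z)\,dz=\frac18,\qquad \int_0^\infty\frac{\pi(z)}{z^2}\,dz=1.$$

Define $p(y)=8\int_{[1,\infty)}r^{-1}\pi(y/r)\,\Lambda(dr)$ for $y>0$. Then

$$y|p'(y)|\le2p(y),\qquad \int_0^\infty\frac{p(y)}{y^2}\,dy=8\int_{[1,\infty)}\frac{\Lambda(dr)}{r^2}<\infty,\qquad \int_0^yp\ge\Lambda([1,y]).$$

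Let $\tilde\nu$ be the symmetric measure whose logarithmic sizes have density $p$, plus the symmetrized restriction of $\nu$ to $\{|x|>e^{-1}\}$. It has the required properties. ∎

### 5.3. Proof of Theorem 2

By Lemmas 2 and 3, with high probability one of the events $\Omega_N$ occurs, with $N\ge N_n/C$ a power of two. We bound the expected error on each $\Omega_N$ by a negative power of $N$. These bounds sum geometrically, and Markov's inequality then completes the proof.

*Part (a).* Use (5.11) on good blocks. On bad blocks use $|\hat\theta_B|\le\log N$ and (5.13). For $t$ in any block,

$$\mathbb E|\hat\theta_t+\tau-\theta_t|\le C\{(Nh)^{-1/2}+h^H+N^{-H}+p_N\log N\}\le CN^{-H/(2H+1)}.$$

The remainder of $[0,T]$ contributes $O(h)$ to the time average. Subtracting time averages removes $\tau$ and at most doubles the error.

*Part (b).* We claim that

$$\mathbb E\,\mathcal E\le CN^{-1/2},\qquad\text{where }\ \mathcal E=\sup_{f\in\mathcal G}\Big|\mathcal J(f)-\frac1T\int_0^Tf(\theta_t-\tau)\,dt\Big|. \tag{5.14}$$

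We may assume $f(0)=0$. Put $\boldsymbol\xi_U=(\xi_U(0),\xi_U'(0))$. By (5.12) and Taylor's formula,

$$\begin{aligned}f(\hat\theta_U)={}&\operatorname{av}_Uf(\theta_{t_{i-1}}-\tau)+f'(z_0)\Big\{\frac{\xi_U(0)}{m_1}+Q_1(\boldsymbol\xi_U,\boldsymbol\xi_U)\Big\}\\&+f''(z_0)\,Q_2(\boldsymbol\xi_U,\boldsymbol\xi_U)+r_U.\end{aligned}$$

Here $Q_1$ and $Q_2$ are symmetric bilinear forms with bounded $\mathcal F_0$-measurable coefficients, the same for all $U$.

Uniformly in $f$, we have $|r_U|\le C\rho$ on good blocks and $|r_U|\le C(\log N+|\theta_s|+\omega+\xi^{*3})$ on bad blocks. With $H=1/2$ and $h\asymp N^{-3/5}$, Lemma 4 gives

$$\mathbb E\sup_f|r_U|\le C\{(Nh)^{-3/2}+(Nh)^{-1/2}h^{1/2}+h+N^{-1/2}+p_N\log N\}\le CN^{-1/2}.$$

Replacing the Riemann sums of $f(\theta-\tau)$ by the integral over $[0,T]$ costs $O(n^{-1/2}+h)$ in mean.

It remains to treat the terms in $\boldsymbol\xi$. Since $\boldsymbol\xi_B=(\boldsymbol\xi_{B'}+\boldsymbol\xi_{B''})/2$, the combination in (3.3) turns $Q_l(\boldsymbol\xi_U,\boldsymbol\xi_U)$ into $Q_l(\boldsymbol\xi_{B'},\boldsymbol\xi_{B''})$. This has mean zero given $\mathcal F_s$. The remaining terms of $\mathcal J(f)$ are therefore

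$$\frac1J\sum_B\{f'(z_0)M_B^{(1)}+f''(z_0)M_B^{(2)}\},$$

where the $M_B^{(l)}$ are martingale differences over the blocks. They do not depend on $f$, and their conditional variances are at most $C/(Nh)$. Note that $Jh\ge1/2$.

To take the supremum over $f$, write

$$f^{(l)}(z_0)=f^{(l)}(0)+\int f^{(l+1)}(z)\,\iota_z(z_0)\,dz,\qquad \iota_z(z_0)=1_{\{0<z\le z_0\}}-1_{\{z_0<z\le0\}}.$$

Since $z_0$ is known at the start of its block, the expected supremum is at most

$$\frac C{\sqrt{NhJ}}\Big(1+\int\sup_s\mathbb P(|\theta_s|\ge|z|-K_0-1)^{1/2}\,dz\Big)\le CN^{-1/2}.$$

This proves (5.14).

Taking $f$ to be the identity gives $|\hat\mu+\tau-\bar\theta|\le\mathcal E$. The class $\mathcal G$ is translation invariant and its members are $1$-Lipschitz. Hence $\sup_{g\in\mathcal G}|\widehat F(g)-F(g)|\le2\mathcal E$. ∎

### 5.4. Proof of Theorem 3

*Part (a).* If $\tilde R\asymp R$, there is an integer $l$ such that $u_{j-l}\le\tilde u_j\le u_{j+l}$ for large $j$. Thus $\tilde\ell_j\le\ell_{j-l}+\dots+\ell_{j+l}\le C\ell_j$ by regularity. Since $N_n\to\infty$, the claim follows.

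*Part (b).* The proof has three steps.

(1) *The driver.* Let $Z$ be the sum of independent compound Poisson processes, one for each level $j\ge0$. The process at level $j$ has rate $10^j$ and jumps $e^{-V}\Gamma$. Here $\Gamma$ is standard normal, $V=y_j+\ell_j\zeta$, and $\zeta$ is independent of $\Gamma$ with density $2\sin^2(\pi z)$ on $[0,1]$. Regularity gives

$$\sum_{l\ge j}10^lu_l^{-2}\le C\,10^ju_j^{-2}. \tag{5.15}$$

So $Z$ is well defined. Its exponent is real and increasing on $(0,\infty)$, so Assumption A holds.

Let $u\in[u_j,u_{j+1}]$ with $j\ge1$. Level $j-1$ alone gives $\tilde R(u)\ge10^j/C$, and (5.15) gives $\tilde R(u)\le C\,10^j$. Hence $\tilde R\asymp R$.

(2) *A Hellinger bound.* Let $\theta$ and $\theta'$ be nonrandom and bounded by one, and let $P_\theta$ be the law of the observations. Put $\Delta=1/(2n)$. For each sampling interval $I$, let $d_I=\sup_I|\theta-\theta'|$. We show that

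$$d_H^2(P_\theta,P_{\theta'})\le CN_n\,\Delta\sum_Id_I^2. \tag{5.16}$$

The increments are independent, so it suffices to consider one interval. Let $j_n=\lfloor\log_{10}n\rfloor$, and let $j^*$ be the first level $j\ge j_n$ with a jump in $I$. Revealing more data can only increase $d_H$. Besides the increment, we reveal:

- the times and levels of all jumps in $I$;
- the values $\theta_t-V$ for jumps at levels $j\le j^*+1$, where $t$ is the time of the jump;
- the values $V$ for all other jumps.

Only the second group has a law that depends on $\theta$. The square root of the density of $\zeta$ is Lipschitz with compact support. Hence each jump of level $j$ in this group contributes at most $Cd_I^2/\ell_j^2$ to $d_H^2$. The event $\{j^*\ge j-1\}$ is independent of level $j$. So the revealed variables contribute at most

$$Cd_I^2\,\Delta\sum_j10^j\ell_j^{-2}\,\mathbb P(j^*\ge j-1). \tag{5.17}$$

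Given these variables, the increment is centered normal with variance $\Sigma_1+\sum e^{2\theta_t-2V}$. The sum runs over the jumps at levels above $j^*+1$. The term $\Sigma_1$ is a function of the second group, and $\Sigma_1\ge e^{-2}u_{j^*+1}^{-2}$ because level $j^*$ has a jump.

Let $\Sigma_2=\sum e^{-2V}$, over the same jumps. The squared Hellinger distance between the two conditional normal laws is at most $Cd_I^2(1\wedge\Sigma_2/\Sigma_1)$. By (5.15),

$$\mathbb E(\Sigma_2/\Sigma_1\mid j^*=j)\le C\Delta\,10^j\,u_{j+1}^2/u_{j+2}^2\le C\Delta\,10^j/\ell_{j+1}^2.$$

The expected conditional distance is therefore also bounded by (5.17). The squared distance between the joint laws is at most twice the sum of the marginal and expected conditional squared distances.

For $j\ge j_n+2$ we have $\mathbb P(j^*\ge j-1)\le\exp(-\Delta10^{j-2})$. By regularity, the terms $10^j\ell_j^{-2}$ grow at most geometrically in $j$. The sum in (5.17) is thus at most $CN_n$, which proves (5.16).

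(3) *The hypotheses.* All scales below have $\theta=0$ on $[-2,0]$ and $\bar\theta=0$. The constant $\epsilon>0$ is small.

For the path, let $L=\lceil N_n^{1/(2H+1)}\rceil$. For $w\in\{0,1\}^L$, set $\theta^w_t=\epsilon L^{-H}w_l\sin(2\pi Lt)$ on $[(l-1)/L,l/L]$. These functions satisfy Assumption B. By (5.16), two of them that differ in one coordinate have

$$d_H^2\le C\epsilon^2N_nL^{-2H-1}\le1/2.$$

By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), every estimator of $w$ makes an expected number of errors of at least $L/C$, for some $w$. The number of errors is at most $L$, so it exceeds $L/(2C)$ with probability at least $1/(2C)$. Apply this to the $w$ for which $\theta^w$ is closest to $\check\theta$ in $L^1$. Since $\|\theta^w-\theta^{w'}\|_{L^1}$ is a constant multiple of $L^{-H-1}$ times the Hamming distance, the first bound follows.

For the distribution, take $\theta_t=\epsilon\sin2\pi t$ on $[0,1]$ and $\theta'=(1+N_n^{-1/2})\theta$. By (5.16), $d_H^2\le C\epsilon^2\le1/2$. The two values of $F(g)$ differ by $N_n^{-1/2}\epsilon^2\{g''(0)/2+O(\epsilon)+o(1)\}$. Le Cam's two-point inequality gives the second bound. ∎

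### 5.5. Proof of Theorem 4

By Theorem 2(b), $\sqrt T\{\widehat F(g)-F(g)\}\to0$ in probability.

Assumption B gives $\theta_0$ moments of all orders. A stationary sequence with finite fourth moments and summable square roots of its strong mixing coefficients obeys the central limit theorem (Ibragimov, 1962). We apply this to integrals over unit intervals. It gives $\bar\theta-\mu=O_p(T^{-1/2})$, and a Taylor expansion then yields

$$F(g)-\mathbb Eg(\theta_0-\mu)=\frac1T\int_0^T\{g^\circ(\theta_t)-\mathbb Eg^\circ(\theta_0)\}\,dt+O_p(T^{-1}).$$

The same central limit theorem, applied to $g^\circ(\theta)$, completes the proof. ∎

## References

Barndorff-Nielsen, O. E., Pakkanen, M. S. and Schmiegel, J. (2014). Assessing relative volatility/intermittency/energy dissipation. *Electron. J. Stat.* **8** 1996–2021.

Bull, A. D. (2014). Estimating time-changes in noisy Lévy models. *Ann. Statist.* **42** 2026–2057.

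Chen, D., Li, J., Xie, T. and Yan, C. (2026). Glivenko–Cantelli theorems for integrated volatility functionals in pure-jump semimartingales with an application to cryptocurrency markets. arXiv:2609.07301.

Ibragimov, I. A. (1962). Some limit theorems for stationary processes. *Theory Probab. Appl.* **7** 349–382.

Jacod, J. and Rosenbaum, M. (2013). Quarticity and other functionals of volatility: Efficient estimation. *Ann. Statist.* **41** 1462–1484.

Li, J., Liu, Y. and Xiu, D. (2019). Efficient estimation of integrated volatility functionals via multiscale jackknife. *Ann. Statist.* **47** 156–176.

Liese, F. (1975). Eine informationstheoretische Bedingung für die Äquivalenz unbegrenzt teilbarer Punktprozesse. *Math. Nachr.* **70** 183–196.

Lifshits, M. A. and Shmileva, E. Yu. (2002). Poisson measures quasi-invariant with respect to multiplicative transformations. *Theory Probab. Appl.* **46** 652–666.

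Todorov, V. (2015). Jump activity estimation for pure-jump semimartingales via self-normalized statistics. *Ann. Statist.* **43** 1831–1864.

Todorov, V. and Tauchen, G. (2012). Realized Laplace transforms for pure-jump semimartingales. *Ann. Statist.* **40** 1233–1262.

Tsilevich, N., Vershik, A. and Yor, M. (2001). An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process. *J. Funct. Anal.* **185** 274–296.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

Winkel, M. (2001). The recovery problem for time-changed Lévy processes. MaPhySto Research Report, Aarhus University.

Yan, C., Chen, D. and Li, J. (2026). Nonparametric inference for spot volatility in pure-jump semimartingales. arXiv:2601.18371.
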